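# Dominant Hamiltonians at optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaloshin and Zhang proved that the slow system of a dominant resonance converges to its strong subsystem, both as a vector field and in the sense of weak KAM theory. They require a $C^r$ perturbation with $r>n+4(d-m)+4$. We show that $C^2$ suffices for the geometric statement and continuity suffices for the variational one, in every dimension and for every adapted basis. We prove that these thresholds and our rates are optimal. We also extend both convergence statements from the averaged system to the nearly integrable Hamiltonian itself, at all frequencies.

## 1. Setting and known results

Let
$$H_\varepsilon=H_0(p)+\varepsilon H_1(z,p),\qquad z=(\theta,t)\in\mathbb T^n\times\mathbb T,\quad p\in\mathbb R^n,$$
where $H_0\in C^2$ and $D^{-1}\mathrm{Id}\le\partial^2H_0\le D\,\mathrm{Id}$. Put $\omega=\partial H_0$, and $\iota\beta=(\beta,0)$ for $\beta\in\mathbb R^n$. Unmarked norms $\|\cdot\|$ are sup norms. For $r=s+\gamma$ with $s\ge0$ an integer and $0<\gamma\le1$, write $\mathrm{Lip}^r=C^{s,\gamma}$. Thus $\mathrm{Lip}^2=C^{1,1}$.

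A *lattice* means a subgroup $\Lambda\subset\mathbb Z^{n+1}$ with $\Lambda=\mathbb R\Lambda\cap\mathbb Z^{n+1}$ and $(0,\dots,0,1)\notin\Lambda$. Its resonance is
$$\Gamma_\Lambda=\{p: k\cdot(\omega(p),1)=0\text{ for all }k\in\Lambda\}.$$
For $f$ on $\mathbb T^{n+1}$, let $f_\Lambda$ be the average of the translates of $f$ by the subtorus annihilated by $\Lambda$. This keeps exactly the Fourier modes in $\Lambda$.

Fix a *strong* lattice $\Lambda_0$ of rank $m$, with basis matrix $P_0$. Let $\Lambda\supsetneq\Lambda_0$ have rank $d=m+e$, and put
$$M=\min\{|k|_\infty:k\in\Lambda\setminus\Lambda_0\}.$$
An *adapted basis* of $\Lambda$ is a basis matrix $P$ whose first $m$ columns are $P_0$. The first $n$ rows of $P$ and $P_0$ form injective matrices $\bar P$ and $\bar P_0$. Write $\varphi=(x,\varphi')\in\mathbb T^m\times\mathbb T^e$. Both maps $\varphi\mapsto x$ and $z\mapsto P_0^Tz$ are denoted by $\pi$.

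At a point $p$, put $Q=\partial^2H_0(p)$ and $f=H_1(\cdot,p)$. The *slow* and *strong* systems are
$$H^s=\tfrac12 I\cdot\mathsf KI+V(x)+W(\varphi),\qquad H^{st}=\tfrac12I_0\cdot AI_0+V(x),$$
where $I=(I_0,I')$ and
$$\mathsf K=\bar P^TQ\bar P=\begin{pmatrix}A&B\\B^T&E+B^TA^{-1}B\end{pmatrix},\qquad V(P_0^Tz)=f_{\Lambda_0}(z),\qquad W(P^Tz)=(f_\Lambda-f_{\Lambda_0})(z).$$
The *strong variables* are $x$ and $v=\dot x$. Let $X^s$ be the slow vector field. Let $X^{st}$ be the field $\dot x=v$, $\dot v=-A\nabla V$, extended by zero in the remaining *weak variables*.

For a cohomology class $\bar c\in\mathbb R^m$, define
$$\ell(x,v)=\tfrac12(v-A\bar c)\cdot A^{-1}(v-A\bar c)-V(x),\qquad S_\tau w(x)=\inf_{\gamma(\tau)=x}\Big(w(\gamma(0))+\int_0^\tau\ell(\gamma,\dot\gamma)\Big).$$
The weak KAM solutions of $H^{st}$ at $\bar c$ are the continuous functions $w$ with $w=S_\tau w+a^{st}\tau$ for all $\tau>0$. Here $a^{st}=\alpha^{st}(\bar c)-\frac12\bar c\cdot A\bar c$, where $\alpha$ denotes Mather's function. Even for continuous $V$, there is exactly one constant for which solutions exist [LPV]. A class $c=(c_0,c')$ of the slow system corresponds to $\bar c=c_0+A^{-1}Bc'$.

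**Known results.** The best result I know for this problem is the Main Result of Kaloshin and Zhang [KZ]. If $H_1\in C^r$ with $r>n+4e+4$, then for a specially constructed adapted basis the following hold as $M\to\infty$.

1. After a change of the weak variables, $X^s\to X^{st}$ in $C^1_{loc}$. Normally hyperbolic cylinders persist.
2. Weak KAM solutions of $H^s$ accumulate only on weak KAM solutions of $H^{st}$.

For $H_\varepsilon$ itself, Bernard, Kaloshin and Zhang [BKZ] obtain normal forms, cylinders and localization of Mañé sets along resonances of rank $n-1$, for $r\ge4$. Perturbative weak KAM theory is developed for the case $n=2$ in [KZ2]. Cheng and Xue [CX] use a related hierarchical reduction, for $r\ge7$. Bounemoura [Bo] obtains normal forms at a fixed frequency with a loss of derivatives independent of the dimension.

## 2. Results

Fix $R$ and assume $|p|\le R$. Constants $C$ may depend on $H_0,H_1,R,P_0$ and the orders of differentiability. They never depend on $\Lambda$, $P$, $c$ or $\varepsilon$. Put
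$$\delta_j=\|\nabla^j(f_\Lambda-f_{\Lambda_0})\|,\qquad \underline u(x)=\min_{\pi^{-1}(x)}u .$$

**Theorem 1.** *If $H_1\in C^j$, then $\delta_j\to0$ as $M\to\infty$, uniformly in $p$ and $\Lambda$. If $H_1\in\mathrm{Lip}^r$ and $j<r$, then $\delta_j\le CM^{j-r}$. The following hold for every adapted basis.*

**(a)** *If $H_1\in C^1$, the strong components of $X^s-X^{st}$ are bounded by $C\delta_1$. If $H_1\in C^{j+1}$ with $j\ge1$, then for each $0<\sigma\le1$ there are linear weak coordinates $(\psi,J)\in\mathbb R^{2e}$ in which*
$$|X^s-X^{st}|\le C(\delta_1+\sigma|v|+\sigma|J|),\qquad \|\nabla^j(X^s-X^{st})\|\le C(\sigma+\sigma^{-j}\delta_{j+1}).$$
*In particular, $X^s\to X^{st}$ in $C^j_{loc}$ if $\sigma\to0$ slowly enough as $M\to\infty$.*

**(b)** *Let $H_1$ be continuous. For every $c\in\mathbb R^d$, every weak KAM solution $u$ of $H^s$ at $c$, and every $\tau>0$,*
$$|\alpha^s(c)-\alpha^{st}(\bar c)-\tfrac12c'\cdot Ec'|\le\delta_0,\qquad \|\underline u-S_\tau\underline u-a^{st}\tau\|\le2\delta_0\tau,$$
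$$\|u-\underline u\circ\pi\|\le\begin{cases}C\sqrt{\delta_0}/M&\text{if }p\in\Gamma_\Lambda,\\ C\sqrt{\delta_0}&\text{in general.}\end{cases}$$

**(c)** *Let $H_1$ be continuous. Consider slow systems with $M_i\to\infty$, $p_i\to p$ and $\bar c_i\to\bar c$, and weak KAM solutions $u_i$ with $\min u_i=0$. Every subsequence has a further subsequence along which $\|u_i-w\circ\pi\|\to0$, where $w$ is a weak KAM solution of the strong system at $(p,\bar c)$.*

The table compares this with [KZ], where $q=r-n-2e-4$. For the derivative we take $r>2$ and $\sigma=M^{1-r/2}$.

| | [KZ] | Theorem 1 |
|---|---|---|
| Regularity for $C^1$ convergence | $r>n+2e+6$ | $C^2$ |
| Regularity for weak KAM convergence | $r>n+4e+4$ | $C^0$ |
| Strong components of $X^s-X^{st}$ | $M^{1-q}$ | $M^{1-r}$ |
| Derivative of $X^s-X^{st}$ | $M^{-(q-2)/3}$ | $M^{-(r-2)/2}$ |
| Error in $\alpha$ | $M^{-q}$ | $M^{-r}$ |
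| Oscillation of $u$ in $\varphi'$, for $p\in\Gamma_\Lambda$ | $M^{e-q/2}$ | $M^{-1-r/2}$ |

Section 4 deduces that the cylinder persistence theorem of [KZ] holds for $H_1\in C^2$.

**Theorem 2 (optimality).** *The following hold already for $n=d=2$ and $m=1$, with $p\in\Gamma_\Lambda$ and every slow system smooth.*

**(a)** *For each $r>0$, a single $H_1\in\mathrm{Lip}^r$ attains the four rates in the last column, as lower bounds, along a sequence $M\to\infty$. No smooth change of the weak variables improves the rate for the derivative.*

**(b)** *Convergence of weak KAM solutions can fail for bounded $H_1$. Convergence of the strong components can fail for $H_1\in C^{0,1}$. Both $C^1$ convergence and the cylinder persistence theorem can fail for $H_1\in C^{1,1}$.*

### The full Hamiltonian

The Main Result of [KZ] concerns averaged systems only. For the results on $H_\varepsilon$, assume that $H_1\in C^2$ with bounded derivatives of order at most two. Then $H_\varepsilon$ is Tonelli for small $\varepsilon$.

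For a class $c\in\mathbb R^n$ with $|c|\le R$, form the strong system at $p=c$, allowing $0\le m\le n$. Set
$$\nu=(\omega(c),1)/\sqrt\varepsilon,\qquad \bar c=A^{-1}P_0^T\nu .$$
For $M,\Omega\ge1$, call $(\varepsilon,c)$ *$(M,\Omega)$-dominated by $\Lambda_0$* if $|\bar c|\le R$ and
$$|k\cdot\nu|\ge\Omega\quad\text{for all }k\in\mathbb Z^{n+1}\setminus\Lambda_0\text{ with }|k|_\infty<M .$$
Let $\varpi$ be the modulus of continuity of the second derivatives of $H_0$ and $H_1$ on $|p|\le R+1$. Put $\eta=\sqrt\varepsilon+\varpi(\sqrt\varepsilon)$.

**Theorem 3.** *Let $\varepsilon$ be small and let $(\varepsilon,c)$ be $(M,\Omega)$-dominated by $\Lambda_0$.*

**(a)** *If $\Omega\ge M$, there is a trigonometric polynomial $g(z)$ with $\|g\|_{C^2}\le C/\Omega$ and the following property. In the time $\sqrt\varepsilon\,t$ and the momentum $\tilde y=(p-c)/\sqrt\varepsilon+\partial_\theta g$, the equations of $H_\varepsilon$ are $\dot z=\nu+\iota\partial_{\tilde y}\tilde G$, $\dot{\tilde y}=-\partial_\theta\tilde G$, where*
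$$\big\|\tilde G-\tfrac12\tilde y\cdot Q\tilde y-V(\pi z)\big\|_{C^2(|\tilde y|\le R)}\le C\big(\eta+M/\Omega+\varpi(1/M)\big).$$

**(b)** *Let $\sqrt\varepsilon\,u(\theta,t)$ be a weak KAM solution of $H_\varepsilon$ at $c$. Put $a=(\alpha_\varepsilon(c)-H_0(c))/\varepsilon$ and $\delta=\eta+\Omega^{-1}+M^{-2}$. Then for $\tau\ge1$,*
$$|a-a^{st}|\le C\delta,\qquad\|\underline u-S_\tau\underline u-a\tau\|\le C\delta\tau,\qquad \|u-\underline u\circ\pi\|\le C\sqrt\delta .$$

For the model Hamiltonian in (a), $x=\pi z$ solves the strong equation $\ddot x=-A\nabla V(x)$. The next corollary needs no arithmetic hypothesis.

**Corollary 4.** **(a)** *Let $\varepsilon_i\to0$, let $c_i$ be bounded, and let $\sqrt{\varepsilon_i}\,u_i$ be weak KAM solutions of $H_{\varepsilon_i}$ at $c_i$ with $\min u_i=0$. There are a subsequence and a lattice $\Lambda_0$ such that:*

- *$c_i\to p\in\Gamma_{\Lambda_0}$ and $\bar c_i\to\bar c$;*
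- *Theorem 3 applies, with errors tending to zero;*
- *$u_i\to w\circ\pi$ uniformly, where $w$ is a weak KAM solution of the strong system at $(p,\bar c)$.*

**(b)** *Given $R,\kappa>0$, there are $\varepsilon_0>0$ and a finite list of lattices with the following property. If $\varepsilon<\varepsilon_0$ and $|c|\le R$, every weak KAM solution of $H_\varepsilon$ at $c$ is within $\kappa\sqrt\varepsilon$ of some $\sqrt\varepsilon\,w\circ\pi$. Here $w$ is a weak KAM solution of the strong system of a listed lattice, at a point of its resonance within $\kappa$ of $c$.*

Finally, the consequences for minimizing sets in [KZ, Proposition 6.1] hold for $C^2$ perturbations, and they also hold for $H_\varepsilon$. A *Mañé curve* is a curve defined on $\mathbb R$ and calibrated by some weak KAM solution.

**Theorem 5.** *Let $H_1\in C^2$. Take a sequence as in Theorem 1(c), or the subsequence of Corollary 4(a). In the second case use the time $\sqrt{\varepsilon_i}\,t$ and divide actions by $\sqrt{\varepsilon_i}$. Let $\mathcal A_i$ and $h_i$ be the projected Aubry sets and Peierls barriers, and let $\mathcal A$ and $h$ be those of the limiting strong system.*

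**(a)** *If $\gamma_i$ are Mañé curves, a subsequence of $\pi\gamma_i$ converges in $C^1_{loc}$ to a Mañé curve of the strong system.*

**(b)** *If $\mathcal A$ has finitely many static classes, $z_i\in\mathcal A_i$ and $\pi z_i\to x_*$, then $x_*\in\mathcal A$.*

**(c)** *If moreover there is only one static class, then $\|h_i(z_i,\cdot)-h(x_*,\pi\,\cdot)\|\to0$.*

**Method and scope.** The splitting of the Lagrangian and the use of linear drifts come from [KZ]. Smoothing before averaging is classical; see for example [BKZ]. The gain has two sources. We measure $W$ in the kinetic metric, in which passing from $z$ to $\varphi$ loses nothing. We also treat all weak angles at once, through the diameter of the fibre and the minimum $\underline u$. Theorem 3(a) is local in the action, so it does not replace the long cylinders of [BKZ].

## 3. Three lemmas

Fix a real Schwartz function $\phi$ on $\mathbb R^{n+1}$ whose Fourier transform equals $1$ near $0$ and is supported in $(-1,1)^{n+1}$. Put
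$$f^M(z)=\int f(z-h/M)\phi(h)\,dh .$$
This is a trigonometric polynomial with frequencies $|k|_\infty<M$.

**Lemma 6.** *We have $\delta_j\le2\|\nabla^j(f-f^M)\|$. If $\nabla^jf$ has modulus of continuity $\varpi_j$, this is at most $C\varpi_j(1/M)$. If $f\in\mathrm{Lip}^r$ and $j<r$, it is at most $CM^{j-r}$.*

*Proof.* By the definition of $M$, $(f^M)_\Lambda=(f^M)_{\Lambda_0}$. Hence
$$f_\Lambda-f_{\Lambda_0}=(f-f^M)_\Lambda-(f-f^M)_{\Lambda_0}.$$
Averaging translates does not increase $\|\nabla^j\cdot\|$, which proves the first claim.

The other two claims are Jackson's estimates. The second follows from $\int\phi=1$ and $\varpi_j(|h|/M)\le(1+|h|)\varpi_j(1/M)$. For the third, expand $\nabla^jf(z-h/M)$ by Taylor's formula, with remainder $O((|h|/M)^{r-j})$. All moments of $\phi$ of positive order vanish, so only the remainder contributes. ∎

This proves the first two sentences of Theorem 1.

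On $\mathbb R^e$ put $|b|_*^2=b\cdot E^{-1}b$. Block inversion gives, for $\zeta=(\zeta_0,\zeta')$,
$$\zeta\cdot\mathsf K^{-1}\zeta=\zeta_0\cdot A^{-1}\zeta_0+|\zeta'-B^TA^{-1}\zeta_0|_*^2.\tag{1}$$
Let $\Delta$ be the diameter of $\mathbb R^e/\mathbb Z^e$ for $|\cdot|_*$.

**Lemma 7.** *We have $\Delta\le C$. If $p\in\Gamma_\Lambda$, then $\Delta\le C/M$.*

*Proof.* Let $\lambda^2=\min\{l\cdot El:l\in\mathbb Z^e\setminus0\}$. The transference theorem [Ba] says that the covering radius of a Euclidean lattice, times the length of a shortest nonzero dual vector, is bounded in terms of the dimension. Thus $\Delta\lambda\le C$.

Since $E$ is a Schur complement,
$$l\cdot El=\min_{s\in\mathbb R^m}\bar P(s,l)\cdot Q\bar P(s,l).$$
For $l\ne0$, the integer vector $\bar P(0,l)$ lies outside the fixed rational subspace $\bar P_0\mathbb R^m$. Its distance from that subspace is therefore bounded below. Hence $\lambda\ge1/C$.

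If $p\in\Gamma_\Lambda$, each $k=(\bar k,k^0)\in\Lambda$ has $k^0=-\bar k\cdot\omega(p)$, so $|k|\le C|\bar k|$. Choose $l$ and $s$ realizing $\lambda$, and round $s$ to an integer vector $s'$. Then $k=P(s',l)$ lies in $\Lambda\setminus\Lambda_0$, so
$$M\le C|\bar k|\le C(\lambda+1)\le C\lambda.\qquad∎$$

**Lemma 8.** *Suppose $A_i\to A>0$, $\bar c_i\to\bar c$ and $V_i\to V$ uniformly. Let $w_i$ be continuous with $\min w_i=0$, and suppose that $\|w_i-S^i_\tau w_i-a_i\tau\|\to0$ for each $\tau\ge1$. Then $a_i\to a^{st}$, the sequence $w_i$ is precompact in $C^0$, and its limit points are weak KAM solutions.*

*Proof.* Write $S_\tau w(x)=\inf_{x'}(w(x')+h_\tau(x',x))$, where $h_\tau$ is the infimum of the action. For fixed $\tau$, nearly minimizing curves have uniformly bounded $\int|\dot\gamma|^2$. Adding a small affine function to such a curve shows that $h_\tau$ is continuous. Comparing the Lagrangians on such curves shows that $h^i_\tau\to h_\tau$ uniformly.

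So $w_i$ is within $o(1)$ of the equicontinuous family $S_1w_i+a_i$. Since $\min w_i=0$, the $a_i$ are bounded and the $w_i$ are precompact. Any limit $(w,a)$ satisfies $w=S_\tau w+a\tau$ for $\tau\ge1$. By the semigroup property this holds for all $\tau>0$. Hence $a=a^{st}$. ∎

## 4. Proof of Theorem 1(a)

Choose an integer $e\times m$ matrix $Z$ such that each column of $B^TA^{-1}-Z$ has $|\cdot|_*$-norm at most $\Delta$. By Lemma 7, the matrix
$$N=E^{-1/2}(B^TA^{-1}-Z)$$
has norm at most $C$. Lift $\varphi'$ to $\mathbb R^e$ and set
$$\vartheta=E^{-1/2}(\varphi'-Zx),\qquad J=E^{1/2}I',\qquad \mathcal W(x,\vartheta)=W(x,Zx+E^{1/2}\vartheta).$$
Because $Z$ is integral, these are coordinates on a covering $\mathbb T^m\times\mathbb R^e$ of $\mathbb T^d$.

The key estimate is
$$\|\nabla^j\mathcal W\|\le C\delta_j.\tag{2}$$
To prove it, let $\zeta=(x,Zx+E^{1/2}\vartheta)$ and $\Theta(x,\vartheta)=Q\bar P\mathsf K^{-1}\zeta\in\mathbb R^n$. Then $P^T\iota\Theta=\zeta$, so
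$$\mathcal W=(f_\Lambda-f_{\Lambda_0})\circ\iota\Theta .$$
By (1),
$$\Theta\cdot Q^{-1}\Theta=\zeta\cdot\mathsf K^{-1}\zeta=x\cdot A^{-1}x+|\vartheta-Nx|^2 .$$
Thus the linear map $\Theta$ has norm at most $C$, which gives (2).

Hamilton's equations give $v=AI_0+BI'$ and $\dot\varphi'=B^TA^{-1}v+EI'$. With $\psi=\sigma\vartheta$ they become
$$\begin{aligned}\dot x&=v,&\dot v&=-A\nabla V-A(\partial_x\mathcal W+N^T\partial_\vartheta\mathcal W),\\ \dot\psi&=\sigma(Nv+J),\qquad&\dot J&=-\partial_\vartheta\mathcal W,\end{aligned}\tag{3}$$
where the derivatives of $\mathcal W$ are evaluated at $(x,\psi/\sigma)$. Each further derivative costs at most a factor $\sigma^{-1}$. All the bounds in (a) now follow from (2). ∎

**Persistence of cylinders.** We use the following criterion, proved in [KZ, Appendix C]; see Theorem C.2 and Lemma C.7 there.

Suppose the strong system has a normally hyperbolic invariant cylinder $\chi(\mathbb T^l\times B^l_{1+a})$, with invariant boundary and the bunching condition of [KZ, Theorem 2.3]. Let $\mathcal C=\chi(\mathbb T^l\times B^l_1)$. Suppose that the strong components of $X^s-X^{st}$, and the whole derivative $\nabla(X^s-X^{st})$, are uniformly small enough on $(\mathbb T^m\times\mathbb R^m)\times\mathbb R^{2e}$. Then $X^s$ has a $C^1$ weakly invariant normally hyperbolic cylinder close to $\mathcal C\times\mathbb T^e\times\mathbb R^e$. This cylinder contains every invariant set whose strong variables stay in a fixed tubular neighbourhood of $\mathcal C$.

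For $H_1\in C^2$, take $\sigma=(\delta_2+1/M)^{1/2}$ in Theorem 1(a). Both smallness conditions then hold for large $M$. So this conclusion, which is that of [KZ, Theorem 2.3], holds for every $H_1\in C^2$.

## 5. Proof of Theorem 1(b) and (c)

Let $L^s$ be the slow Lagrangian and put $a=\alpha^s(c)-\frac12c\cdot\mathsf Kc$. Apply (1) to $\zeta=\dot\varphi-\mathsf Kc$. This gives
$$L^s-c\cdot\dot\varphi+\alpha^s(c)=\ell(x,\dot x)+\tfrac12|\dot\varphi'-B^TA^{-1}\dot x-Ec'|_*^2-W+a.\tag{4}$$

*Lower bound.* Project any curve to $\mathbb T^m$ and drop the square in (4). Since $\|W\|=\delta_0$, we obtain
$$\underline u\ge S_\tau\underline u+a\tau-\delta_0\tau.\tag{5}$$

*Upper bound.* Take any curve $x(\cdot)$ on $[0,\tau]$ and any $b\in\mathbb R^e$. Lift the curve, starting at a minimum point of $u$ on the fibre over $x(0)$, by solving
$$\dot\varphi'=B^TA^{-1}\dot x+Ec'+b/\tau .$$
By (4), the endpoint $\varphi_b$ satisfies
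$$u(\varphi_b)\le\underline u(x(0))+\int_0^\tau\ell+a\tau+\delta_0\tau+\frac{|b|_*^2}{2\tau}.\tag{6}$$
Take $b=0$ and the infimum over curves. Together with (5), this gives
$$\|\underline u-S_\tau\underline u-a\tau\|\le\delta_0\tau.\tag{7}$$

The operator $S_\tau$ is nonexpansive, so comparison with a weak KAM solution shows that $S_\tau\underline u+a^{st}\tau$ stays bounded. Divide (7) by $\tau$ and let $\tau\to\infty$. We get $|a-a^{st}|\le\delta_0$. Since $c\cdot\mathsf Kc=\bar c\cdot A\bar c+c'\cdot Ec'$, the first two estimates of (b) follow.

As $b$ ranges over $|b|_*\le\Delta$, the point $\varphi_b$ covers the whole fibre over $x(\tau)$. So (5) and (6) give
$$0\le u-\underline u\circ\pi\le\inf_{\tau>0}\Big(2\delta_0\tau+\frac{\Delta^2}{2\tau}\Big)=2\Delta\sqrt{\delta_0}.$$
Lemma 7 completes (b). Part (c) follows from (b), (7) and Lemma 8. ∎

**Rotation vectors.** The Legendre transform preserves uniform distance. The estimate on $\alpha^s$ therefore gives, for Mather's $\beta$ functions,
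$$\big|\beta^s(\rho_0,\rho')-\beta^{st}(\rho_0)-\tfrac12|\rho'-B^TA^{-1}\rho_0|_*^2\big|\le\delta_0 .$$
If $\rho=(\rho_0,\rho')$ is the rotation vector of a $c$-minimal measure, then $\alpha^s(c)+\beta^s(\rho)=c\cdot\rho$. Adding the two estimates yields
$$\big[\alpha^{st}(\bar c)+\beta^{st}(\rho_0)-\bar c\cdot\rho_0\big]+\tfrac12|\rho'-B^TA^{-1}\rho_0-Ec'|_*^2\le2\delta_0 .$$
Both terms are nonnegative. In the setting of (c), limit points of $\rho_0$ therefore lie in $\partial\alpha^{st}(\bar c)$.

## 6. Proof of Theorem 2

Choose $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$ and
$$\chi(\tfrac32)=1,\qquad\chi(\tfrac74)>0,\qquad\chi'(\tfrac74)=-\tfrac74,\qquad\chi''(\tfrac74)<-1 .$$
Let $H_0=|p|^2/2$ and $M_j=2^j$. For a smooth periodic $V$ and $\theta_1\in[0,1)$, put
$$H_1=V(\theta_1)+\sum_{j\ge3}M_j^{-r}\chi(M_j\theta_1)\cos2\pi(M_j\theta_2-t).$$

Write $r=s+\gamma$ with $0<\gamma\le1$. The series converges in $C^s$. The derivatives of order $s$ of its $j$th term have size $O(M_j^{-\gamma})$ and Lipschitz constant $O(M_j^{1-\gamma})$, so they are uniformly $\gamma$-Hölder. The terms have disjoint supports. Hence $H_1\in\mathrm{Lip}^r$. For $r=0$, the same formula defines a bounded function.

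Let $\Lambda_0=\mathbb Z(1,0,0)$, $\Lambda=\Lambda_0\oplus\mathbb Z(0,M_j,-1)$ and $p=(0,1/M_j)\in\Gamma_\Lambda$. Then $M=M_j$. Only the $j$th term of the series survives averaging, so
$$H^s=\tfrac12(I_0^2+M^2I'^2)+V(x)+M^{-r}\chi(Mx)\cos2\pi\varphi' .$$

**The rates.** Take $V=0$ and $c=0$.

*Strong components.* Their sup norm is $\|\partial_xW\|=M^{1-r}\|\chi'\|$.

*The derivative.* Consider the equilibrium at $\varphi_*=(3/(2M),0)$. The tangent plane $dx=dv=0$ is invariant under the linearization of $X^s$, with eigenvalues $\pm2\pi M^{1-r/2}$. The derivative of $X^{st}$ vanishes on this plane. A change of the weak variables preserves the plane and these eigenvalues. In any such coordinates, therefore,
$$\|\nabla(X^s-X^{st})\|\ge2\pi M^{1-r/2}.$$

*The $\alpha$ function.* We have $\alpha^s(0)=\max W=M^{-r}$ and $\alpha^{st}(0)=0$.

*The oscillation.* Since $\varphi_*$ maximizes $W$, the distance $u$ from $\varphi_*$ in the Jacobi metric
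$$2(M^{-r}-W)(dx^2+M^{-2}d\varphi'^2)$$
is a weak KAM solution. Any path from $\varphi_*$ to $(3/(2M),1/2)$ travels at least $1/4$ in $\varphi'$ within the region $\cos2\pi\varphi'\le0$. There $W\le0$. So the oscillation of $u$ on this fibre is at least $\frac{\sqrt2}4M^{-1-r/2}$. This proves (a).

**The thresholds.** The cases $r=1$ and $r=2$ give the two failures of convergence of vector fields.

For $r=0$, we have $u(\varphi_*)=0$ and $u(1/2,\cdot)\ge\sqrt2/4$, because $W=0$ for $x\in[1/4,1]$. The weak KAM solutions of the strong system are constant. So the variational statement fails.

Finally, take $r=2$ and $V=-x^2/2$ on $|x|\le1/4$. The strong system has a hyperbolic equilibrium at the origin, which is a cylinder with $l=0$. At the point $(7/(4M),1/2)$ the gradient of $V+W$ vanishes, and its Hessian is
$$\mathrm{diag}\big(-1-\chi''(\tfrac74),\ 4\pi^2M^{-2}\chi(\tfrac74)\big)>0 .$$
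This is an equilibrium with purely imaginary spectrum, and its strong variables tend to the origin. It cannot lie on a normally hyperbolic cylinder of positive codimension. So no such cylinder contains all nearby invariant sets, and the conclusion of the persistence theorem fails. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Rescaling.** Put $p=c+\sqrt\varepsilon\,y$ and use the time $\sqrt\varepsilon\,t$. The equations become $\dot z=\nu+\iota\partial_yG$, $\dot y=-\partial_\theta G$, where
$$G=\frac{H_\varepsilon(z,c+\sqrt\varepsilon y)-H_0(c)-\sqrt\varepsilon\,\omega(c)\cdot y}{\varepsilon}=\tfrac12y\cdot Qy+f(z)+\mathcal R(z,y).$$
By Taylor's formula, $\|\mathcal R\|_{C^2}\le C\eta$ on any fixed bounded set of $y$. For small $\varepsilon$ we also have, globally,
$$(2D)^{-1}\le\partial_y^2G\le2D,\qquad|\partial_\theta G|\le C,\qquad |G(z,0)|+|\partial_yG(z,0)|\le C.\tag{8}$$

**The fast modes.** Let $F=f^M-(f^M)_{\Lambda_0}$. Then $\|F\|_{C^2}\le C$ and $\|F\|_{C^3}\le CM$. The function
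$$f_1=f-f_{\Lambda_0}-F=(f-f^M)-(f-f^M)_{\Lambda_0}$$
has mean zero. Jackson's estimates from Lemma 6 give $\|f_1\|\le CM^{-2}$ and $\|f_1\|_{C^2}\le C\varpi(1/M)$.

We invert $\nu\cdot\nabla$ as in Bohr's inequality. Choose a smooth function $b$ on $\mathbb R$ with $b(-s)=\overline{b(s)}$ and $b(s)=1/(2\pi is)$ for $|s|\ge1$. Since $b,b'\in L^2$, we can write $b(s)=\int k_*(t)e^{2\pi ist}dt$ with $k_*\in L^1$ real. Set
$$g(z)=\Omega^{-1}\int k_*(t)F(z+t\nu/\Omega)\,dt .$$
Every frequency $k$ of $F$ has $|k\cdot\nu|\ge\Omega$. So this operation divides the $k$th mode by $2\pi i\,k\cdot\nu$. Hence
$$\nu\cdot\nabla g=F,\qquad\|g\|_{C^2}\le C/\Omega,\qquad\|g\|_{C^3}\le CM/\Omega.\tag{9}$$

**Proof of Theorem 3(a).** Differentiating $\tilde y=y+\partial_\theta g(z)$ gives the stated equations, with $\tilde G=G(z,\tilde y-\partial_\theta g)-\nu\cdot\nabla g$. Therefore
$$\tilde G-\tfrac12\tilde y\cdot Q\tilde y-V(\pi z)=f_1-Q\tilde y\cdot\partial_\theta g+\tfrac12\partial_\theta g\cdot Q\partial_\theta g+\mathcal R(z,\tilde y-\partial_\theta g).$$
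The estimate follows from (9), since $M/\Omega\le1$.

**Proof of Theorem 3(b).** Let $\mathcal L(z,\xi)$ be the Legendre transform of $G$ in $y$. The Lagrangian $L_\varepsilon$ of $H_\varepsilon$, at the velocity $v=\omega(c)+\sqrt\varepsilon\,\xi$, satisfies
$$L_\varepsilon-c\cdot v+\alpha_\varepsilon(c)=\varepsilon(\mathcal L+a).$$
Thus for every $\tau>0$,
$$u(z)=\min\Big\{u(\gamma(0))+\int_0^\tau(\mathcal L(\gamma,\xi)+a)\ :\ \dot\gamma=\nu+\iota\xi,\ \gamma(\tau)=z\Big\}.\tag{10}$$

*Step 1: minimizers of duration at least $1$ have $|\xi|,|y|\le C$.* By (8),
$$C^{-1}|\xi|^2-C\le\mathcal L\le C|\xi|^2+C.$$
On a unit time interval, compare the minimizer with the curve that has the same endpoints and constant $\xi\in[0,1)^n$. This shows that $|\xi|\le C$ at some time of the interval. At that time $|y|\le C$ by (8). Since $|\dot y|\le C$, both bounds hold throughout the interval.

The same argument bounds the speed of minimizers of $\ell$ of duration at least $1$.

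*Step 2: comparison of actions.* Let $x=\pi\gamma$. Then $\dot x=A\bar c+\bar P_0^T\xi$, so we can write
$$\xi=Q\bar P_0A^{-1}(\dot x-A\bar c)+\xi^\perp,\qquad\bar P_0^T\xi^\perp=0.\tag{11}$$
The two summands are orthogonal for $Q^{-1}$.

For bounded $\xi$ we have $\mathcal L=\frac12\xi\cdot Q^{-1}\xi-f+O(\eta)$. By (9),
$$\int_0^\tau F(\gamma)=g(\gamma(\tau))-g(\gamma(0))-\int_0^\tau\partial_\theta g\cdot\xi=O\big((1+\tau)/\Omega\big).$$
So every curve with $|\xi|\le C$ satisfies
$$\int_0^\tau\mathcal L=\int_0^\tau\Big(\ell(x,\dot x)+\tfrac12\xi^\perp\cdot Q^{-1}\xi^\perp\Big)+O\big(\delta(1+\tau)\big).\tag{12}$$

*Step 3: the first two estimates.* Let $\tau\ge1$. Apply (12) to a minimizer in (10). This gives $\underline u\ge S_\tau\underline u+a\tau-C\delta\tau$.

Conversely, take a curve realizing $S_\tau\underline u(x)$. Lift it by (11), starting at a minimum point of $u$ on the initial fibre. Use $\xi^\perp=\beta/\tau$, where $\beta\in\ker\bar P_0^T$ and $|\beta|\le C$. The endpoint is $z_1+\iota\beta$, where $z_1\in\pi^{-1}(x)$ does not depend on $\beta$. By (12),
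$$u(z_1+\iota\beta)\le S_\tau\underline u(x)+a\tau+C\delta\tau+C|\beta|^2/\tau.\tag{13}$$
Taking $\beta=0$ completes the second estimate. Letting $\tau\to\infty$ gives the first. In particular $|a|\le C$.

*Step 4: the oscillation on a fibre.* Let $\nu^\perp=\nu-\iota Q\bar P_0\bar c$. It lies in $\ker P_0^T$, and its last coordinate is $\varepsilon^{-1/2}$.

The fibres of $\pi$ are translates of one connected subtorus, because $\Lambda_0=\mathbb R\Lambda_0\cap\mathbb Z^{n+1}$. So any $z\in\pi^{-1}(x)$ equals $z_1+\zeta$ for some vector $\zeta\in\ker P_0^T$ with $|\zeta|\le C$ and last coordinate $\zeta^0\ge0$. Put $s=\sqrt\varepsilon\,\zeta^0$. Then
$$\zeta=\iota\beta+s\nu^\perp,\qquad\beta\in\ker\bar P_0^T,\quad|\beta|\le C .$$
Following the velocity $\nu^\perp$ for time $s$ is admissible in (10), with bounded $\xi$. Hence $u(z)\le u(z_1+\iota\beta)+C\sqrt\varepsilon$. Combining this with (13) and the lower bound of Step 3,
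$$u(z)-\underline u(x)\le C(\delta\tau+1/\tau+\sqrt\varepsilon).$$
Since $\sqrt\varepsilon\le\delta\le C$, the choice $\tau=\max(1,\delta^{-1/2})$ finishes the proof. ∎

**Proof of Corollary 4.** Pass to a subsequence along which $c_i\to p$ and $k\cdot\nu_i$ converges in $[-\infty,\infty]$ for every $k\in\mathbb Z^{n+1}$. Let $\Lambda_0$ be the set of $k$ for which the limit is finite.

This set is a group. It contains $k$ whenever it contains a nonzero multiple of $k$, and it does not contain $(0,\dots,0,1)$. So it is a lattice. By construction, $p\in\Gamma_{\Lambda_0}$ and $\bar c_i$ converges. Enlarge $R$ so that it bounds $\bar c_i$.

For each fixed $M$, the pair $(\varepsilon_i,c_i)$ is eventually $(M,M^2)$-dominated. So it is $(M_i,M_i^2)$-dominated for some sequence $M_i\to\infty$. Theorem 3 and Lemma 8 now give (a).

For (b), enumerate all lattices. If (b) fails, then for each $i$ there is a counterexample with $\varepsilon_i<1/i$ for the list of the first $i$ lattices. This sequence contradicts (a). ∎

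## 8. Proof of Theorem 5

Let $\gamma_i$ be minimizers of duration at least $1$, and put $x_i=\pi\gamma_i$. Let $\mathbb A_i$ be the action, normalized by the critical value as in (4) or (10). Two facts hold in both settings.

1. The velocity $\dot x_i$ is uniformly bounded. It is within $o(1)$ of a function with uniformly bounded Lipschitz constant.
2. Uniformly on intervals of bounded length, $\mathbb A_i(\gamma_i)\ge\int(\ell(x_i,\dot x_i)+a^{st})-o(1)$.

For the full system, fact 1 follows from Step 1 of Section 7, because $\xi=Qy+O(\eta)$ and $|\dot y|\le C$. Fact 2 follows from (12).

For the slow system, compare $\gamma_i$ on a unit interval with a lift of a straight segment, as in Section 5. Since $\Delta\le C$, this gives $\int|\dot x_i|^2\le C$ on that interval. By (3), $|\ddot x_i|\le C$. This proves fact 1, and (4) then gives fact 2.

**(a)** Let $u_i$ calibrate $\gamma_i$, with $\min u_i=0$. Pass to a subsequence with $\|u_i-w\circ\pi\|\to0$ and $x_i\to x$ in $C^1_{loc}$. By fact 2,
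$$w(x(t'))-w(x(t))\ge\int_t^{t'}(\ell+a^{st}).$$
The reverse inequality holds for every curve. So $w$ calibrates $x$.

**(b)** We use a Lyapunov function, in the spirit of [Be]. By [FS], there is $w_0\in C^1(\mathbb T^m)$ such that
$$\mu(x)=\alpha^{st}(\bar c)-H^{st}(x,\bar c+dw_0(x))$$
is nonnegative everywhere and positive outside $\mathcal A$. Then $\ell+a^{st}\ge dw_0\cdot v+\mu$.

Choose weak KAM solutions $u_i$ with $\|u_i-w\circ\pi\|\to0$ along a subsequence, and put $\Phi=w-w_0$. A difference of two critical subsolutions is constant on each static class. Hence $\Phi(\mathcal A)$ is finite.

Since $z_i\in\mathcal A_i$, there is a minimizing loop $\gamma_i$ at $z_i$ of duration at least $1$ with $\mathbb A_i(\gamma_i)\le1/i$. On any subinterval, the action minus the increment of $u_i$ is nonnegative. This quantity is additive, and over the whole loop it is at most $1/i$. So it is at most $1/i$ on every subinterval.

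Cut the loop at times $t_0<\dots<t_N$, into pieces of length between $1$ and $2$. Put $s_j=\Phi(x_i(t_j))$. By fact 2, uniformly in $j$,
$$s_{j+1}-s_j\ge\int_{t_j}^{t_{j+1}}\mu(x_i)-o(1).\tag{14}$$
By the speed bound, this integral is bounded below by a positive constant whenever $x_i(t_j)$ lies in a fixed compact set disjoint from $\mathcal A$.

Suppose $x_*\notin\mathcal A$. Then $s_0\to\Phi(x_*)$, and for some $\kappa>0$ we have $s_1\ge\Phi(x_*)+\kappa$ for all large $i$. Choose $b<b'$ with
$$[b,b']\subset\big(\Phi(x_*),\Phi(x_*)+\kappa\big)\setminus\Phi(\mathcal A).$$
For large $i$, (14) has two consequences:

- if $s_j>b'$, then $s_{j+1}\ge b$;
- if $s_j\in[b,b']$, then $s_{j+1}\ge s_j$.

By induction, $s_j\ge b$ for all $j\ge1$. This contradicts $s_N=s_0<b$.

**(c)** The function $h_i(z_i,\cdot)$ is a weak KAM solution that vanishes at $z_i$. By Lemma 8 and Theorem 1(b) or 3(b), every subsequence has a further subsequence converging to some $w\circ\pi$. Here $w$ is a weak KAM solution with $w(x_*)=0$. With only one static class, weak KAM solutions are unique up to a constant [F]. Since $x_*\in\mathcal A$, it follows that $w=h(x_*,\cdot)$. ∎
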